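\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sn}{\mathrm{S}}
\newcommand{\var}{\operatorname{var}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
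\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{frontmatter}

\title{Optimal rates and a stability threshold for the simulation of BSDEs with jumps by Wiener chaos expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scheme of Geiss and Labart, which solves BSDEs with jumps by Picard iteration and truncated chaos expansion. We bound its error for every Lipschitz driver and every square integrable terminal condition. If the first Malliavin derivative of the terminal condition is $\beta$-H\"older in time, then $p$ chaoses and $N$ time steps contribute $p^{-1}+N^{-2\beta}$ to the squared error, for all $\beta\in(0,1]$. Both exponents are optimal. The constant grows with the number of iterations, and this cannot be avoided: for $L$-Lipschitz drivers $f(t,y)$ the scheme is stable if $LT<\pi/2$, and it can fail to converge, even for smooth data, if $LT>\pi/2$. A restarted version of the scheme is stable for every horizon. It attains the best approximation error up to a constant, with a number of samples per iteration proportional to the number of chaos coefficients.
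\end{abstract}

\end{frontmatter}

\section{Introduction}

The subject of this paper is the error made when the backward stochastic differential equation (BSDE)
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s,U_s)\,ds-\int_t^T Z_s\,dB_s-\int_{]t,T]}U_s\,d\tilde{\sN}_s,\qquad 0\le t\le T,
\end{equation}
is solved by chaos expansion. Here $B$ is a real Brownian motion, $\sN$ is an independent Poisson process of intensity $\kappa>0$, and $\tilde\sN_t=\sN_t-\kappa t$. The variable $\xi$ is any square integrable functional of $(B,\sN)$. For a Lipschitz driver $f$ the equation has a unique solution, by Pardoux and Peng \cite{PP} and, with jumps, by Tang and Li \cite{TL}.

\smallskip
Most numerical methods for \eqref{eq:bsde} discretize time and work backwards; see Zhang \cite{Zh}, Bouchard and Touzi \cite{BT}, and Bouchard and Elie \cite{BE} for jumps. Bender and Denk \cite{BD} use Picard's iterations instead. Briand and Labart \cite{BL} combined these iterations with a truncated Wiener chaos expansion, which makes conditional expectations explicit and needs no Markov structure. Geiss and Labart \cite{GL} carried the method over to \eqref{eq:bsde}. With $q$ iterations, $p$ chaoses, $N$ time steps and $M$ samples, their Theorem 4.6 bounds the squared error by
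\begin{equation}\label{eq:GL}
\frac{A_0}{2^q}+\frac{A_1(q,m)}{(p+2-m)\cdots(p+1)}+A_2(q,p)\Big(\frac TN\Big)^{2\beta\wedge1}+\frac{A_3(q,p,N)}{M},
\end{equation}
where $1\le m\le p+1$ and $\beta$ is a H\"older exponent of the Malliavin derivatives of $\xi$. The theorem requires $p+q+1$ derivatives of both $f$ and $\xi$, and it yields convergence only in the order $\lim_q\lim_p\lim_N\lim_M$. Two recent papers treat the Brownian case by other chaos schemes. D\'iaz-Lozano and Di Nunno \cite{DD} use a backward Euler recursion and obtain constants free of the parameters, under Malliavin regularity of fixed order. Wang, Wang and Zhang \cite{WWZ} use a variational method with piecewise constant processes. They prove convergence for square integrable $\xi$, and rates under additional regularity.

\smallskip
One would like a bound that holds for all Lipschitz $f$ and all square integrable $\xi$, with optimal rates and with a constant that depends on none of the parameters. We prove three results about this question.
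\begin{itemize}
\item \emph{The scheme of \cite{GL} needs no smoothness} (Theorems \ref{thm:scheme} and \ref{thm:rates}). Its error is controlled by the approximation properties of $\xi$ alone, with a constant independent of $p$ and $N$. One Malliavin derivative of $\xi$ gives the rate $p^{-1}+N^{-2\beta}$ for every $\beta\le1$, so the cap $2\beta\wedge1$ in \eqref{eq:GL} disappears. For instance, the rate in $N$ is $N^{-2}$ when $\xi$ is a Lipschitz function of $(B_T,\sN_T)$.
\item \emph{For that scheme the constant cannot be independent of $q$} (Theorem \ref{thm:threshold}). For drivers $f(t,y)$ with Lipschitz constant $L$, a uniform bound holds if $LT<\pi/2$. Whenever $LT>\pi/2$, there are data satisfying all the assumptions of \cite{GL} for which the error does not tend to zero as $q,p,N,M\to\infty$ jointly.
\item \emph{For a restarted scheme the desired bound holds in full} (Theorem \ref{thm:restart}). For every horizon, its error is bounded above and below by the best approximation error, up to a constant and to terms for the iteration and the quadrature. It suffices to draw $16$ samples per basis function in each iteration.
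\end{itemize}

The instability has a simple cause. The scheme propagates the retained chaos components backwards in time and the discarded ones forwards. A nonlinear driver couples the two, and the resulting loop can have gain $2LT/\pi$. Restarting the forward integration on a fixed number of time windows breaks the loop.

Several tools are borrowed. The factorial speed of Picard's iterations is due to Hutzenthaler, Kruse and Nguyen \cite{HKN}. The coupling in Section \ref{sec:order} adapts the decoupling method of S.~Geiss and Ylinen \cite{GY} to jumps. Section \ref{sec:basis} uses an inheritance property observed by C.~Geiss and Steinicke \cite[Theorem 4.2]{GS}. The estimator of the restarted scheme combines the optimal sampling density of Cohen and Migliorati \cite{CM} with a correction of residuals, as in Krieg \cite{Kr}. Gobet and Labart \cite{GoL} had already used the previous iterate as a control variate for BSDEs.

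\smallskip
Section \ref{sec:chaos} collects the preliminaries and Section \ref{sec:schemes} defines the two schemes. The results are stated and proved in Section \ref{sec:conv}. Section \ref{sec:impl} comments on implementation. Three technical lemmas are proved in the appendix.

\subsection{Definitions and notations}

Let $(\cF_t)$ be the augmented filtration of $(B,\sN)$ and let $\E_t=\E[\,\cdot\,|\cF_t]$. We put
\[
X=(X^0,X^1)=(B,\tilde\sN/\sqrt\kappa),\qquad W=(W^0,W^1)=(Z,\sqrt\kappa\,U),\qquad \theta=(Y,W),
\]
and regard $f$ as a function of $(t,\theta)\in[0,T]\times\R^3$. We use the following notation.
\begin{itemize}
\item $\|\cdot\|$ is the $L^2$ norm of a random variable.
\item $\|g\|_\HH^2=\E\int_0^T|g_t|^2dt$ and $\|g\|_\gamma^2=\E\int_0^Te^{\gamma t}|g_t|^2dt$.
\item $\|\theta\|_\Sn^2=\E\sup_{t\le T}|Y_t|^2+\|W\|_\HH^2$. This is the norm used in \eqref{eq:GL}.
\item $\cW(G)$ is the integrand in the representation $G=\E G+\int_0^T\cW_t(G)\cdot dX_t$ of $G\in L^2(\cF_T)$.
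\item $\Phi_t(G,g)=\big(\E_tG-\int_0^tg_s\,ds,\ \cW_t(G)\big)$.
\item $C$ is a constant that depends only on $T$ and on the constant $L$ below, and may change from line to line. Further dependence is shown by subscripts.
\end{itemize}
Doob's inequality and the It\^o isometry give
\begin{equation}\label{eq:Phi}
\|\Phi(G,g)\|_\Sn\le C(\|G\|+\|g\|_\HH).
\end{equation}
The next hypothesis is in force throughout.

\begin{hypo}\label{hyp:lip}
The driver $f$ is Borel measurable, and there is $L>0$ with $|f(t,\theta)-f(t,\theta')|\le L|\theta-\theta'|$ for all $t,\theta,\theta'$. Moreover $\xi$ is $\cF_T$-measurable and
\[
A^2:=\|\xi\|^2+\int_0^T|f(t,0)|^2dt<\infty.
\]
\end{hypo}

\section{Wiener chaos expansion}\label{sec:chaos}

\subsection{Truncated expansions}

The facts in this subsection can be found in \cite[Section 2]{GL}. Every $G\in L^2(\cF_T)$ is an orthogonal sum $\sum_{n\ge0}P_nG$. Here $P_nG=I_n(g_n)$ is the multiple integral, with respect to $X$, of a symmetric kernel $g_n$ on $([0,T]\times\{0,1\})^n$, and $\|P_nG\|^2=n!\|g_n\|_{L^2}^2$. Put $\cC_p=\sum_{n\le p}P_n$.

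Let $h=T/N$ and $t_i=ih$, and let $\Delta_i$ denote the increment over $]t_{i-1},t_i]$. Let $\mathrm{He}_n$ and $\mathrm{Ch}_n$ be the monic Hermite and Charlier polynomials. For a multi-index $\bn=(n_i^B,n_i^P)_{i\le N}$ set
\[
\phi_\bn=\prod_{i=1}^N\frac{\mathrm{He}_{n_i^B}(\Delta_iB/\sqrt h)}{\sqrt{n_i^B!}}\;\frac{\mathrm{Ch}_{n_i^P}(\Delta_i\sN,\kappa h)}{\sqrt{n_i^P!\,(\kappa h)^{n_i^P}}}.
\]
These variables are orthonormal, and $\Phi_t(\phi_\bn,0)$ is an explicit polynomial in the increments of $X$. We write $\Pi=\cC_p^N$ for the orthogonal projection onto the span of the $\phi_\bn$ with $|\bn|\le p$. All sums over $\bn$ run over this range. We put
\[
\nu=\binom{2N+p}{p},\qquad \chi=\sum_\bn\phi_\bn^2,\qquad\text{so that }\chi\ge1\text{ and }\E\chi=\nu .
\]

Let $\E^N=\E[\,\cdot\,|X_{t_1},\dots,X_{t_N}]$, and let $Q$ average a function of time over each cell $]t_{i-1},t_i]$. Then $\E^NI_n(g_n)=I_n(Q^{\otimes n}g_n)$ and $\Pi=\cC_p\E^N=\E^N\cC_p$. Hence
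\begin{equation}\label{eq:split}
\|G-\Pi G\|^2\le\|G-\cC_pG\|^2+\|G-\E^NG\|^2,
\end{equation}
and $\E^NG\to G$ in $L^2$ as $N\to\infty$.

\subsection{Malliavin derivative}

The space $\DD^{1,2}$ consists of the $G$ with $\sum_nn\|P_nG\|^2<\infty$. For such $G$ and $\iota\in\{0,1\}$ put $\nabla_r^\iota G=\sum_nnI_{n-1}(g_n((r,\iota),\cdot))$. In the notation of \cite{GL}, $\nabla=(D^{(0)},\sqrt\kappa D^{(1)})$. We have $\|\nabla G\|_\HH^2=\sum_nn\|P_nG\|^2$.

We shall use the following rules \cite[Lemmas 3.1--3.3]{GS}. The operator $\nabla$ commutes with $ds$-integrals, and almost everywhere
\begin{equation}\label{eq:rules}
\cW_r(G)=\E_r\nabla_rG,\qquad\nabla_r^\iota\E_tG=\ind_{r<t}\,\E_t\nabla^\iota_rG,\qquad\nabla^\iota_r\cW_t(G)=\ind_{r<t}\,\cW_t(\nabla^\iota_rG).
\end{equation}
If $\varphi\in C^1(\R^3)$ has a bounded gradient and $G\in(\DD^{1,2})^3$, then $\varphi(G)\in\DD^{1,2}$ and
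\begin{equation}\label{eq:chain}
\nabla^0_r\varphi(G)=\varphi'(G)\cdot\nabla_r^0G,\qquad\nabla_r^1\varphi(G)=\sqrt\kappa\,\big(\varphi(G+\nabla_r^1G/\sqrt\kappa)-\varphi(G)\big).
\end{equation}
The Brownian case of the next lemma is in \cite{DD}.

\begin{lem}\label{lem:poinc}
For $G\in\DD^{1,2}$ we have $\|G-\E^NG\|\le\|\nabla G-Q\nabla G\|_\HH$.
\end{lem}

\begin{proof}
Let $Q_l$ be $Q$ acting on the $l$-th variable. These are commuting projections, so $I-Q^{\otimes n}\le\sum_{l\le n}(I-Q_l)$. By the symmetry of $g_n$,
\[
\|G-\E^NG\|^2\le\sum_nn!\,n\,\|(I-Q_1)g_n\|_{L^2}^2=\|\nabla G-Q\nabla G\|_\HH^2.\qedhere
\]
\end{proof}

\subsection{A priori estimates}

In this subsection the filtration is arbitrary, subject to the usual conditions. Let $\zeta\in L^2$ and $\|g\|_\HH<\infty$. We say that an adapted pair $\vartheta=(y,w)$ \emph{has data} $(\zeta,g)$ if there is a square integrable martingale $m$ such that
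\[
y_t=\zeta+\int_t^Tg_s\,ds-(m_T-m_t),\qquad |w_t|^2\,dt\le2\,d\langle m\rangle_t .
\]
A sequence $(\vartheta^k)_{k\ge0}$ is \emph{dominated, with terminal value $\zeta$}, if $\vartheta^0=0$ and each $\vartheta^{k+1}$ has data $(\zeta,g^k)$ for some $g^k$ with $|g^k|\le L|\vartheta^k|$.

\begin{lem}\label{lem:apriori}
If $\vartheta$ has data $(\zeta,g)$, then for all $\gamma>1$
\begin{equation}\label{eq:apriori}
\|\vartheta\|_\gamma^2\le2e^{\gamma T}\|\zeta\|^2+\frac2{\gamma-1}\|g\|_\gamma^2,\qquad\|\vartheta\|_\Sn\le C(\|\zeta\|+\|g\|_\HH).
\end{equation}
A dominated sequence with terminal value $\zeta$ satisfies $\sup_k\|\vartheta^k\|_\Sn\le C\|\zeta\|$.
\end{lem}

\begin{proof}
It\^o's formula gives
\[
\E\int_0^Te^{\gamma t}\big(\gamma y_t^2\,dt+d\langle m\rangle_t\big)\le e^{\gamma T}\|\zeta\|^2+2\,\E\int_0^Te^{\gamma t}y_tg_t\,dt .
\]
The first bound follows from $2yg\le(\gamma-1)y^2+g^2/(\gamma-1)$. The second follows from the first and from Doob's inequality, since $|y_t|\le\E_t[|\zeta|+\int_0^T|g_s|ds]$. For a dominated sequence take $\gamma=1+4L^2$. Then $\|\vartheta^{k+1}\|_\gamma^2\le2e^{\gamma T}\|\zeta\|^2+\frac12\|\vartheta^k\|_\gamma^2$, so $\|\vartheta^k\|_\gamma^2\le4e^{\gamma T}\|\zeta\|^2$, and the second bound concludes.
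\end{proof}

\section{Numerical schemes}\label{sec:schemes}

\subsection{Picard's approximation}

Let $\theta^0=0$ and, for $k\ge0$,
\[
g^k_t=f(t,\theta_t^k),\qquad F^k_t=\xi+\int_t^Tg_s^k\,ds,\qquad F^k=F_0^k,\qquad\theta^{k+1}=\Phi(F^k,g^k).
\]
Then $\theta^{k+1}$ has data $(\xi,g^k)$. The value $k=\infty$, or the absence of a superscript, refers to the solution $\theta$ of \eqref{eq:bsde}. Thus $\theta=\Phi(F,g)$.

\subsection{Chaos and Monte Carlo approximation}

Given independent paths $\omega_1,\dots,\omega_M$ of law $\PP$, put
\[
\Pi^MG=\sum_\bn\phi_\bn\,\frac1M\sum_{m=1}^MG(\omega_m)\phi_\bn(\omega_m).
\]
The scheme of \cite{GL} starts from $\hat\theta^0=0$ and sets
\begin{equation}\label{eq:scheme}
\hat g_t^k=f(t,\hat\theta^k_t),\quad\hat F^k=\xi+\int_0^T\hat g_s^k\,ds,\quad\hat G^{k+1}=\Pi^M\hat F^k,\quad\hat\theta^{k+1}=\Phi(\hat G^{k+1},\hat g^k).
\end{equation}
As in the analysis of \cite{GL}, the samples are independent of the path on which the scheme is evaluated. New samples are drawn at each iteration. The operators $\Pi$ and $\Phi$ act with the earlier samples frozen, while norms include the expectation over all samples. We write
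\[
\cE(q,p,N,M)=\|\theta-\hat\theta^q\|_\Sn^2 .
\]
The value $M=\infty$ means that $\Pi^M$ is replaced by $\Pi$, and $N=M=\infty$ that it is replaced by $\cC_p$. The estimator is unbiased, and
\begin{equation}\label{eq:V}
\|\Pi^MG-\Pi G\|^2=\frac{V(G)}M,\qquad V(G):=\sum_\bn\operatorname{Var}(G\phi_\bn)\le\E[\chi G^2].
\end{equation}
The quantity $V$ is called $V_{p,N}$ in \cite{GL}. We also need the finite constant
\[
\Gamma=\Gamma(p,N,T,\kappa):=\nu+\sum_\bn\|\sqrt\chi\,\Phi(\phi_\bn,0)\|_\HH^2 .
\]

\subsection{A restarted scheme}\label{sec:def-restart}

We make three changes to \eqref{eq:scheme}.

\emph{Windows.} Fix $J\ge1$ and put $T_j=jT/J$. The forward integration will start afresh at each $T_j$.

\emph{Quadrature.} Let $R$ be a multiple of $J$ and let $\delta=T/R$. Let $\tau=(\tau_r)_{r\le R}$ be independent of $X$, with independent coordinates, $\tau_r$ being uniform on $](r-1)\delta,r\delta[$. Time integrals are replaced by the stratified sums
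\[
\cI_{s,t}(g)=\delta\sum_{r:\ s<r\delta\le t}g_{\tau_r}.
\]

\emph{Sampling.} Let $\QQ=(\chi/\nu)\,\PP$. Draw independent pairs $(\omega_m,\tau^m)_{m\le M}$ of law $\QQ\otimes\mathrm{Law}(\tau)$, and put
\[
\check\Pi G=\sum_\bn\phi_\bn\,\frac1M\sum_{m=1}^M\frac{\nu}{\chi(\omega_m)}\,G(\omega_m,\tau^m)\,\phi_\bn(\omega_m).
\]
This is an unbiased estimator of $\Pi G=\sum_\bn\E[G\phi_\bn]\phi_\bn$, where $\E$ now averages over $\tau$ as well. Since $\sum_\bn\E_\QQ[\nu^2\chi^{-2}G^2\phi_\bn^2]=\nu\,\E G^2$, we have
\begin{equation}\label{eq:weighted}
\|\check\Pi G-\Pi G\|^2\le\frac\nu M\|G\|^2 .
\end{equation}

The restarted scheme starts from $\check\theta^0=0$ and $\check G_j^0=0$. With $\check g^k_t=f(t,\check\theta_t^k)$, and with new samples at each iteration, it sets for $0\le j<J$
\begin{equation}\label{eq:restart}
\begin{aligned}
\check F_j^k&=\xi+\cI_{T_j,T}(\check g^k),\qquad\check G_j^{k+1}=\check G_j^k+\check\Pi\big(\check F_j^k-\check G_j^k\big),\\
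\check\theta_t^{k+1}&=\big(\E_t\check G_j^{k+1}-\cI_{T_j,t}(\check g^k),\ \cW_t(\check G_j^{k+1})\big),\qquad T_j\le t<T_{j+1}.
\end{aligned}
\end{equation}
The last window includes $t=T$.

\section{Convergence results}\label{sec:conv}

All the bounds are expressed through the best approximation error
\[
\varepsilon_{p,N}:=\sup_{0\le k\le\infty}\ \sup_{0\le t\le T}\|F_t^k-\Pi F_t^k\|^2 .
\]
To describe it we put
\[
\omega_p(\xi)=\sum_{n\ge1}\min\Big(1,\frac n{p+1}\Big)\|P_n\xi\|^2 ,
\]
which tends to $0$ as $p\to\infty$ for every $\xi\in L^2$. Explicit rates will follow from the next condition. It is the first order, $L^2$ part of Hypothesis $\mathcal H_m$ of \cite{GL}.

\begin{hypo}\label{hyp:beta}
We have $\xi\in\DD^{1,2}$, and there are $\beta\in(0,1]$ and $K\ge0$ such that a version of $\nabla\xi$ satisfies $\|\nabla_t\xi\|\le K$ and $\|\nabla_t\xi-\nabla_s\xi\|\le K|t-s|^\beta$ for all $s,t\in[0,T]$.
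\end{hypo}

\begin{thm}\label{thm:scheme}
For all $q,p,N\ge1$ and $\Gamma\le M\le\infty$, the scheme \eqref{eq:scheme} satisfies
\[
\cE(q,p,N,M)\le C^q\left(\frac{A^2}{q!}+\max_{k<q}\|F^k-\Pi F^k\|^2+\frac{V(\xi)+\Gamma A^2}M\right).
\]
The last term is absent if $M=\infty$. If $f$ is bounded, the estimate holds for all $M\ge1$, with $\Gamma A^2$ replaced by $\nu\|f\|_\infty^2$.
\end{thm}

\begin{thm}\label{thm:rates}
For every $\xi\in L^2(\cF_T)$,
\begin{equation}\label{eq:rate1}
\varepsilon_{p,N}\le C\Big(\omega_p(\xi)+\|\xi-\E^N\xi\|^2+A^2\,\frac TN\Big).
\end{equation}
Under Hypothesis \ref{hyp:beta},
\begin{equation}\label{eq:rate2}
\varepsilon_{p,N}\le C_\beta(A^2+K^2)\Big(\frac1{p+1}+\Big(\frac TN\Big)^{2\beta}\Big).
\end{equation}
\end{thm}

The factor $C^q$ costs little if the iteration is stopped in time.

\begin{cor}\label{cor:stop}
Suppose that $A>0$ and $\varepsilon_{p,N}+(V(\xi)+\Gamma A^2)/M\le\epsilon A^2$, with $0<\epsilon<1$. Let $q$ be the least integer with $q!\ge1/\epsilon$. Then $\cE(q,p,N,M)\le A^2\epsilon^{1-o(1)}$ as $\epsilon\to0$, where $o(1)$ depends only on $\epsilon$, $T$ and $L$.
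\end{cor}

Without stopping, the scheme can fail.

\begin{thm}\label{thm:threshold}
Consider drivers $f(t,y)$ that do not depend on $(z,u)$.
\begin{enumerate}
\item[(i)] If $LT<\pi/2$, then for all $q,p,N\ge1$
\[
\cE(q,p,N,\infty)\le C\Big(\Big(\frac{2LT}\pi\Big)^{2q}A^2+\|F-\Pi F\|^2\Big).
\]
\item[(ii)] If $LT>\pi/2$, there are a smooth function $a:[0,T]\to[0,L]$ and a terminal condition $\xi$ with the following properties. The Malliavin derivatives of $\xi$ of every order are bounded and Lipschitz in time, with values in every $L^j$, $j<\infty$. For $f(t,y)=a(t)\sin y$ there are sequences $q_k,p_k\to\infty$ such that
\[
\inf_k\ \lim_{N\to\infty}\ \lim_{M\to\infty}\cE(q_k,p_k,N,M)>0 .
\]
\end{enumerate}
\end{thm}

The data in (ii) satisfy the assumptions of \cite[Theorem 4.6]{GL} for all values of the parameters. So the iterated limit in that theorem cannot be replaced by a joint limit. Also, neither $A_1(q,m)$ in \eqref{eq:GL} nor the factor of the truncation error in Theorem \ref{thm:scheme} can be bounded in $q$. The restarted scheme has no such defect.

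\begin{thm}\label{thm:restart}
Let $J\ge T\max(1,144L^2)$ and $M\ge16\nu$. For all $q,p,N\ge1$ and all multiples $R$ of $J$, the scheme \eqref{eq:restart} satisfies
\[
\|\theta-\check\theta^q\|_\Sn^2\le C_J\Big(\max_{j<J}\|F_{T_j}-\Pi F_{T_j}\|^2+A^2\Big(\frac1{2^q}+\frac1R\Big)\Big).
\]
If $J$ divides $N$, then also $\|\theta-\check\theta^q\|_\Sn^2\ge\max_{j<J}\|F_{T_j}-\Pi F_{T_j}\|^2$.
\end{thm}

Fix $J$ and keep $M\ge16\nu$. By Theorem \ref{thm:rates}, the restarted scheme converges as $q,p,N,R\to\infty$ in any manner, under Hypothesis \ref{hyp:lip} alone. Under Hypothesis \ref{hyp:beta}, and with $R\ge N^2$, its squared error is $O(2^{-q}+p^{-1}+N^{-2\beta})$.

\begin{proof}[Proof of Theorems \ref{thm:scheme} and \ref{thm:rates} and of Corollary \ref{cor:stop}]
The error has four sources, which Sections \ref{sec:picard}--\ref{sec:mc} treat in turn. Theorem \ref{thm:scheme} follows from $\cE\le2\|\theta-\theta^q\|_\Sn^2+2\|\theta^q-\hat\theta^q\|_\Sn^2$, Proposition \ref{prop:picard}, Proposition \ref{prop:onestep} with $\mathsf P=I$, and Lemma \ref{lem:variance}.

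Estimate \eqref{eq:rate1} follows from \eqref{eq:split} and Propositions \ref{prop:order} and \ref{prop:basis}, because $\var_N(\theta^k)\le\|\theta^k\|_\HH^2\le CA^2$. Under Hypothesis \ref{hyp:beta} we have $\omega_p(\xi)\le TK^2/(p+1)$, and Lemma \ref{lem:poinc} gives $\|\xi-\E^N\xi\|^2\le TK^2h^{2\beta}$. This proves \eqref{eq:rate2} for $\beta\le1/2$. For $\beta>1/2$ we bound $\var_N(\theta^k)$ by Lemma \ref{lem:var} instead.

In Corollary \ref{cor:stop} we have $M\ge\Gamma$, so $\cE\le2A^2C^q\epsilon$. Finally $q=o(\log(1/\epsilon))$.
\end{proof}

\begin{rem}[Optimality]\label{rem:opt}
Since $\hat G^q=\hat Y_0^q+\int_0^T\hat W^q\cdot dX$ and $F=Y_0+\int_0^TW\cdot dX$, we have
\begin{equation}\label{eq:lower}
\cE(q,p,N,M)\ge\|F-\hat G^q\|^2\ge\|F-\Pi F\|^2 .
\end{equation}
The following examples show that the exponents in \eqref{eq:rate2} cannot be improved.
\begin{itemize}
\item Let $f=0$ and $\xi=\sum_{n\ge2}(n\log n)^{-1}\mathrm{He}_n(B_T/\sqrt T)/\sqrt{n!}$. Hypothesis \ref{hyp:beta} holds with $\beta=1$, and $\|F-\Pi F\|^2\ge c/(p\log^2p)$ for $p\ge2$.
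\item Let $f=0$, $\beta<1$ and $\xi=\int_0^Tw\,dB$, with the $\beta$-H\"older function $w(t)=\sum_{m\ge0}2^{-m\beta}\cos(2^{m+1}\pi t/T)$. For $N=2^m$ the $m$-th term has mean zero on every cell. Hence $\|F-\Pi F\|^2\ge\frac T2N^{-2\beta}$.
\item Let $f=y$ and $\xi=B_T$. Then $\Pi\xi=\xi$, but $F=\int_0^Te^{T-t}dB_t$ and $\|F-\Pi F\|^2\ge cN^{-2}$.
\end{itemize}
The condition $V(\xi)<\infty$ is also needed for \eqref{eq:scheme}. Without it, \eqref{eq:V} and \eqref{eq:lower} give $\cE(1,p,N,M)=\infty$ for every finite $M$.
\end{rem}

\begin{rem}[Smooth data]
Under the assumptions of \cite[Theorem 4.6]{GL}, each $F^k$ with $k<q$ has $m$ Malliavin derivatives \cite[Lemma 4.7]{GL}. Hence $\|F^k-\cC_pF^k\|^2=O(p^{-m})$. Theorem \ref{thm:scheme}, Proposition \ref{prop:basis} and Lemma \ref{lem:var} then recover \eqref{eq:GL}, with $2\beta$ in place of $2\beta\wedge1$ and with $A_2$ independent of $p$. Likewise, Theorem \ref{thm:restart} gives the rate $p^{-m}$ whenever the $F_{T_j}$ have $m$ Malliavin derivatives.
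\end{rem}

\subsection{Picard's iterations}\label{sec:picard}

The following estimate is proved in \cite{HKN} for the Brownian case, by the same argument.

\begin{prop}\label{prop:picard}
We have $\|\theta^k\|_\Sn\le CA$ for $0\le k\le\infty$, and $\|\theta-\theta^q\|_\Sn^2\le C^qA^2/q!$ for $q\ge1$.
\end{prop}

\begin{proof}
For the first claim, apply \eqref{eq:apriori} with $\gamma=1+8L^2$ and $|g^k|^2\le2|f(\cdot,0)|^2+2L^2|\theta^k|^2$. For the second, note that $\theta-\theta^{k+1}$ has data $(0,g-g^k)$. With $\gamma=q+1$ this gives
\[
\|\theta-\theta^q\|_\Sn^2\le C\|\theta-\theta^{q-1}\|_\gamma^2\le C(2L^2/q)^{q-1}e^{(q+1)T}A^2 .
\]
It remains to use $q^{q-1}\ge q!$.
\end{proof}

\subsection{Error due to the order of the chaos}\label{sec:order}

\begin{prop}\label{prop:order}
For $0\le k\le\infty$ and $t\in[0,T]$, we have $\|F_t^k-\cC_pF_t^k\|^2\le C\,\omega_p(\xi)$.
\end{prop}

\begin{proof}
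Let $\rho=p/(p+1)$. Take independent Brownian motions $B,B''$ and, independent of them and of each other, Poisson processes $\sN^0,\sN^1,\sN^2$ of intensities $\rho\kappa$, $(1-\rho)\kappa$, $(1-\rho)\kappa$. Build $X$ from $(B,\sN^0+\sN^1)$ and $X'$ from $(\rho B+\sqrt{1-\rho^2}B'',\sN^0+\sN^2)$. The two processes have the same law. They are martingales in the joint filtration, with $\langle X^\iota,X'^{\iota'}\rangle_t=\rho t\,\ind_{\iota=\iota'}$.

For a functional $G$ of $X$, let $G'$ be the same functional of $X'$. Writing multiple integrals as iterated integrals, we find $\E[P_nG\,(P_lG)']=\ind_{n=l}\,\rho^n\|P_nG\|^2$. Therefore
\[
\|G-G'\|^2=2\sum_n(1-\rho^n)\|P_nG\|^2 .
\]
Now $1-\rho^n\ge1/2$ for $n>p$, and $1-\rho^n\le\min(1,n/(p+1))$ for all $n$. So
\begin{equation}\label{eq:couple}
\|G-\cC_pG\|^2\le\|G-G'\|^2\le2\,\omega_p(G).
\end{equation}

The martingale $m=\int W^k\cdot dX-\int W'^k\cdot dX'$ satisfies
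\[
\frac{d\langle m\rangle}{dt}=\rho\,|W^k-W'^k|^2+(1-\rho)\big(|W^k|^2+|W'^k|^2\big)\ge\frac12|W^k-W'^k|^2 .
\]
Since $f$ is deterministic, the sequence $(\theta^k-\theta'^k)_k$ is thus dominated, with terminal value $\xi-\xi'$. Lemma \ref{lem:apriori} gives $\|F_t^k-(F_t^k)'\|\le C\|\xi-\xi'\|$. We apply the left half of \eqref{eq:couple} to $F_t^k$ and the right half to $\xi$. The case $k=\infty$ follows by passing to the limit.
\end{proof}

\subsection{Error due to the finite basis}\label{sec:basis}

For a process $\vartheta$ put
\[
\var_N(\vartheta)=\sum_{i=1}^N\int_{t_{i-1}}^{t_i}\|\vartheta_s-\E_{t_{i-1}}\vartheta_s\|^2ds .
\]
Its square root is a seminorm, bounded by $\|\vartheta\|_\HH$. The error of a piecewise constant adapted approximation of $\theta$ is at least $\var_N(\theta)$. The chaos schemes gain a factor $h$ on this quantity.

\begin{prop}\label{prop:basis}
For $0\le k\le\infty$ and $t\in[0,T]$,
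\[
\|F_t^k-\E^NF_t^k\|^2\le C\big(\|\xi-\E^N\xi\|^2+h\,\var_N(\theta^k)\big).
\]
\end{prop}

\begin{proof}
It suffices to treat $k<\infty$. Let $\bar\theta^k,\bar g^k,\bar F_t^k$ be built from the terminal value $\E^N\xi$. The sequence $(\theta^k-\bar\theta^k)_k$ is dominated, so
\begin{equation}\label{eq:barstab}
\|\theta^k-\bar\theta^k\|_\HH+\|F_t^k-\bar F_t^k\|\le C\|\xi-\E^N\xi\| .
\end{equation}
For $1\le i\le N+1$, let $\cA_i$ be the completed $\sigma$-field generated by $X_{t_1},\dots,X_{t_{i-1}}$ and by the increments of $X$ after $t_{i-1}$. These $\sigma$-fields decrease in $i$, and $\E^N=\E[\,\cdot\,|\cA_{N+1}]$.

We claim that $\bar\theta_s^k$ is $\cA_i$-measurable for a.e.\ $s>t_{i-1}$. This is clear for $k=0$. If it holds for $k$, then $G=\bar F^k_{t_{i-1}}$ is $\cA_i$-measurable. For $s>t_{i-1}$, both $\E_sG$ and $\cW_s(G)$ are computed from the increments after $t_{i-1}$, with $X_{t_1},\dots,X_{t_{i-1}}$ frozen. So they are $\cA_i$-measurable, and so is
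\[
\bar\theta_s^{k+1}=\Big(\E_sG-\int_{t_{i-1}}^s\bar g^k_r\,dr,\ \cW_s(G)\Big).
\]
This proves the claim.

Let $\Xi_i$ be the integral of $\bar g^k$ over $[t_{i-1},t_i]\cap[t,T]$. It is measurable for both $\cA_i$ and $\cF_{t_i}$. By the independence of increments,
\[
\E^N\Xi_i=\E[\Xi_i|X_{t_1},\dots,X_{t_i}]=\E[\Xi_i|\cA_{i+1}].
\]
Thus $\Xi_i-\E^N\Xi_i$ is $\cA_i$-measurable and orthogonal to $L^2(\cA_{i+1})$. These differences are therefore mutually orthogonal, and their sum is $\bar F^k_t-\E^N\bar F_t^k$.

For $s$ in the $i$-th cell, $\E_{t_{i-1}}\bar\theta_s^k$ is a function of $X_{t_1},\dots,X_{t_{i-1}}$. Hence the integral of $f(s,\E_{t_{i-1}}\bar\theta^k_s)$ over $[t_{i-1},t_i]\cap[t,T]$ is $\cA_{N+1}$-measurable. It cannot approximate $\Xi_i$ better than $\E^N\Xi_i$ does, so
\[
\|\Xi_i-\E^N\Xi_i\|^2\le hL^2\int_{t_{i-1}}^{t_i}\|\bar\theta^k_s-\E_{t_{i-1}}\bar\theta_s^k\|^2ds .
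\]
Summing over $i$ gives $\|\bar F_t^k-\E^N\bar F_t^k\|^2\le hL^2\var_N(\bar\theta^k)$. We conclude with \eqref{eq:barstab}.
\end{proof}

The next lemma is a form of Zhang's $L^2$-regularity \cite{Zh}; see Hu, Nualart and Song \cite{HNS} for general Brownian terminal values. It needs only one derivative of $\xi$ and none of $f$. The proof is in \ref{app:var}.

\begin{lem}\label{lem:var}
Under Hypothesis \ref{hyp:beta} with $\beta>1/2$, we have $\var_N(\theta^k)\le C_\beta(A^2+K^2)h$ for $0\le k\le\infty$.
\end{lem}

\subsection{Error due to the Monte Carlo estimates}\label{sec:mc}

Let $v_k$ be the expectation of $V(\hat F^k)$ over the earlier samples. For $\mathsf P\in\{I,\cC_p,\Pi\}$, let $\bar\theta^k,\bar g^k,\bar F^k$ now denote the iterates \eqref{eq:scheme} with $\mathsf P$ in place of $\Pi^M$.

\begin{prop}\label{prop:onestep}
We have
\[
\|\hat\theta^q-\bar\theta^q\|_\Sn^2\le C^q\max_{k<q}\Big(\|(\Pi-\mathsf P)\bar F^k\|^2+\frac{v_k}M\Big).
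\]
\end{prop}

\begin{proof}
We have $\hat\theta^{k+1}-\bar\theta^{k+1}=\Phi(\hat G^{k+1}-\mathsf P\bar F^k,\hat g^k-\bar g^k)$, where
\[
\hat G^{k+1}-\mathsf P\bar F^k=(\Pi^M-\Pi)\hat F^k+\Pi(\hat F^k-\bar F^k)+(\Pi-\mathsf P)\bar F^k .
\]
By \eqref{eq:Phi}, \eqref{eq:V} and the Lipschitz property,
\[
\|\hat\theta^{k+1}-\bar\theta^{k+1}\|_\Sn^2\le C\big(\|\hat\theta^k-\bar\theta^k\|_\Sn^2+\|(\Pi-\mathsf P)\bar F^k\|^2+v_k/M\big).
\]
The result follows by iteration.
\end{proof}

\begin{lem}\label{lem:variance}
If $M\ge\Gamma$, then $v_k\le C^{k+1}(V(\xi)+\Gamma A^2)$. If $f$ is bounded, then $v_k\le2V(\xi)+2T^2\nu\|f\|_\infty^2$ for every $M$.
\end{lem}

\begin{proof}
By \eqref{eq:V}, $v_k\le2V(\xi)+2T\|\sqrt\chi\,\hat g^k\|_\HH^2$. This settles the bounded case.

In general, put $c_k=\|\hat g^k\|_\HH^2+\Gamma^{-1}\|\sqrt\chi\,\hat g^k\|_\HH^2$, so that $c_0\le2A^2$. For $M\ge\Gamma$,
\[
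\|\hat G^{k+1}\|^2\le\|\hat F^k\|^2+v_k/M\le C\big(A^2+V(\xi)/\Gamma+c_k\big).
\]
For $G$ in the range of $\Pi$, the Cauchy--Schwarz inequality gives $\|\sqrt\chi\,\Phi(G,0)\|_\HH^2\le\Gamma\|G\|^2$. We also have
\[
|\hat g_t^{k+1}|\le|f(t,0)|+L|\Phi_t(\hat G^{k+1},0)|+L\int_0^T|\hat g_s^k|\,ds .
\]
Hence $c_{k+1}\le C(A^2+\|\hat G^{k+1}\|^2+c_k)$. By induction, $c_k\le C^{k+1}(A^2+V(\xi)/\Gamma)$, which gives the bound on $v_k$.
\end{proof}

\subsection{The stability threshold}\label{sec:threshold}

Let $\mathsf P$ be an orthogonal projection of $L^2(\Omega)$ and let $\Lambda>0$. On $L^2([0,\Lambda]\times\Omega)$ define
\[
(\cK g)(u)=\mathsf P\int_0^\Lambda g-\int_0^ug=\int_u^\Lambda\mathsf Pg-\int_0^u(I-\mathsf P)g .
\]
The two terms on the right are orthogonal. The Volterra operator on $L^2(0,\Lambda)$ and its adjoint have norm $2\Lambda/\pi$. Therefore
\begin{equation}\label{eq:K}
\|\cK\|\le2\Lambda/\pi .
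\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(i)]
Take $\mathsf P=\Pi$ and $\Lambda=T$. Then
\[
\hat Y_t^{k+1}-Y_t=\E_t\big[\cK(\hat g^k-g)(t)-(F-\Pi F)\big].
\]
So $\|\hat Y^{k+1}-Y\|_\HH\le\frac{2LT}\pi\|\hat Y^k-Y\|_\HH+\sqrt T\,\|F-\Pi F\|$. We iterate this inequality up to the index $q-1$, and apply \eqref{eq:Phi} to $\hat\theta^q-\theta=\Phi(\Pi\hat F^{q-1}-F,\hat g^{q-1}-g)$.
\end{proof}

We turn to part (ii), and assume $LT>\pi/2$. Choose $t_*\in\,]0,T[$ and a smooth $a:[0,T]\to[0,L]$ which vanishes on $[0,t_*]$, is positive on $]t_*,T]$, and has $\Lambda:=\int_0^Ta>\pi/2$. Put $\lambda=2\Lambda/\pi>1$ and $f(t,y)=a(t)\sin y$. On $[t_*,T]$ we use the time variable $u=\int_0^ta\in[0,\Lambda]$.

All terminal values below are functionals of $(B_s)_{s\le t_*}$. On $[t_*,T]$ the Picard iterates are then $Y^j_t=y^j(u,\xi)$, where
\[
y^0=0,\qquad y^{j+1}(u,x)=x+\int_u^\Lambda\sin y^j(u',x)\,du' .
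\]
In particular $F^j=y^{j+1}(0,\xi)$. By induction on $m$ and Gronwall's argument,
\begin{equation}\label{eq:ode}
|\partial_xy^j|\le e^\Lambda,\qquad\sup_{j,u,x}|\partial_x^my^j(u,x)|<\infty\quad(m\ge1).
\end{equation}

Let $\mathcal P$ be the class of variables $\varphi(\int w_1dB,\dots,\int w_ndB)$, where $\varphi$ is smooth with derivatives of polynomial growth and the $w_i$ are Lipschitz and supported in $[0,t_*]$. Let $|\xi|_k$ be the sum, over $0\le l\le k$, of the supremum norm and the Lipschitz constant of the map
\[
[0,T]^l\ni(r_1,\dots,r_l)\longmapsto\nabla^0_{r_1}\cdots\nabla^0_{r_l}\xi\in L^{2k}.
\]
Fix a nonzero Lipschitz function $w$ supported in $[0,t_*/2]$, and put $\xi_*=\pi\ind_{\{\int w\,dB<0\}}$.

Given $\xi_0$, set $c_j(u)=\cos y^j(u,\xi_0)$. Define processes $\alpha_j$ and real numbers $s_j$ by $\alpha_0=0$ and
\begin{equation}\label{eq:alpha}
s_{j+1}=1+\E\int_0^\Lambda c_j\alpha_j,\qquad\alpha_{j+1}(u)=s_{j+1}-\int_0^uc_j\alpha_j .
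\end{equation}
This recursion is the linearization of the scheme in the direction of an independent variable from the last retained chaos. The first lemma says that it is unstable, and the second provides such a variable. They are proved in \ref{app:growth} and \ref{app:v}.

\begin{lem}\label{lem:growth}
There are $\delta_0>0$ and $\mu>\sqrt\lambda$, depending only on $\Lambda$, such that $\sup_j\mu^{-j}|s_j|=\infty$ whenever $\|\xi_0-\xi_*\|\le\delta_0$. Moreover $|\alpha_j|\le\sum_{l<j}|s_{j-l}|\Lambda^l/l!$.
\end{lem}

\begin{lem}\label{lem:v}
Let $I\subset[0,t_*]$ be an interval, $k\ge1$ and $p\ge2$. There is $v\in\mathcal P$ in the $p$-th chaos, depending only on the increments of $B$ in $I$, with $\|v\|=1$, $\E v^4\le5^4$ and $|v|_k\le C_{k,I}\,p^{5k}$.
\end{lem}

\begin{prop}\label{prop:kick}
There is $\eta>0$, depending only on $\Lambda$, with the following property. Let $0<t'<t''\le t_*$. Let $\xi_0\in\mathcal P$ depend only on $(B_s)_{s\le t'}$ and satisfy $\|\xi_0-\xi_*\|\le\delta_0$. For all $k\ge1$ and $\delta>0$ there are $q,p\ge k$ and $\xi\in\mathcal P$, depending only on $(B_s)_{s\le t''}$, such that $|\xi-\xi_0|_k\le\delta$ and the error for the terminal value $\xi$ satisfies $\cE(q,p,\infty,\infty)\ge\eta^2/4$.
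\end{prop}

\begin{proof}
In this proof $C_1,C_2,C_3$ depend only on $\Lambda$. By Lemma \ref{lem:growth} there are infinitely many $q$ such that $|s_q|\ge\mu^q$ and $|s_j|\le\mu^{j-q}|s_q|$ for all $j\le q$. We let $q\to\infty$ along these values. Put
\[
p=\lfloor\mu^{q/(10k)}\rfloor,\qquad\epsilon=\eta/|s_q|,\qquad\xi=\xi_0+\epsilon v,
\]
where $v$ comes from Lemma \ref{lem:v} with $I=[t',t'']$. Then $|\xi-\xi_0|_k\le C_{k,I}\,\eta\,\mu^{-q/2}\to0$, and
\begin{equation}\label{eq:alphabound}
\epsilon\,|\alpha_j|\le e^\Lambda\eta\,\mu^{j-q}\qquad(j\le q).
\end{equation}
Write $y^j(u)=y^j(u,\xi_0)$ and $d_p=\sup_j\|(I-\cC_p)y^j(0)\|$. By \eqref{eq:ode}, the variables $y^j(0)$ are bounded in every Malliavin--Sobolev space $\DD^{m,2}$. Hence $d_p=O(p^{-m})$ for every $m$, and so $\lambda^qd_p\to0$.

Let $\hat y^j(u)$ be the $Y$-component on $[t_*,T]$ of the scheme with $N=M=\infty$ and terminal value $\xi$. All variables involved are $\cF_{t_*}$-measurable, so $\E_t$ acts trivially. If $G$ is a square integrable functional of $(B_s)_{s\le t'}$, then $(P_nG)v$ lies in the chaos of order $n+p$. Hence $\cC_p(Gv)=(\E G)v$. With $\mathsf P=\cC_p$ in the definition of $\cK$, we obtain
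\begin{align*}
\hat y^{j+1}&=\cC_p\xi_0+\epsilon v+\cK\sin\hat y^j,\\
y^{j+1}&=\cC_p\xi_0+\cK\sin y^j+(I-\cC_p)y^{j+1}(0),\\
\alpha_{j+1}v&=v+\cK(c_j\alpha_jv).
\end{align*}
The remainder $\varrho^j=\hat y^j-y^j-\epsilon\alpha_jv$ therefore satisfies $\varrho^0=0$ and
\begin{equation}\label{eq:rem}
\varrho^{j+1}=\cK\psi^j-(I-\cC_p)y^{j+1}(0),\qquad\psi^j=\sin\hat y^j-\sin y^j-\epsilon c_j\alpha_jv .
\end{equation}
Taylor's formula gives $|\psi^j|\le|\varrho^j|+\frac12\epsilon^2\alpha_j^2v^2$. By \eqref{eq:K}, \eqref{eq:alphabound} and $\E v^4\le5^4$, we get in the norm of $L^2([0,\Lambda]\times\Omega)$
\[
\|\varrho^{j+1}\|\le\lambda\|\varrho^j\|+C_1\big(\eta^2\mu^{2(j-q)}+d_p\big)\qquad(j<q).
\]
As $\mu^2>\lambda$, this yields $\|\varrho^{q-1}\|\le C_2(\eta^2+\lambda^qd_p)$. Evaluating \eqref{eq:rem} at $u=0$, we find
\[
\|\varrho^q(0)\|\le C_3(\eta^2+\lambda^qd_p).
\]

We now fix $\eta=1/(4C_3)$. We have $\hat G^q=\hat y^q(0)=y^q(0)+\epsilon s_qv+\varrho^q(0)$ and $\|\epsilon s_qv\|=\eta$. Let $F$ be associated with the terminal value $\xi$. Then $\|y^q(0)-F\|\to0$, by Proposition \ref{prop:picard}, \eqref{eq:ode} and $\epsilon\to0$. So $\|\hat G^q-F\|\ge\eta/2$ for large $q$, and the first inequality in \eqref{eq:lower} finishes the proof.
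\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(ii)]
Take $\xi_0=\varphi(\int w\,dB)\in\mathcal P$ with $\|\xi_0-\xi_*\|\le\delta_0/2$, and let $\delta_1=\delta_0/4$. Given $\xi_{k-1}$ and $\delta_k$, apply Proposition \ref{prop:kick} to $\xi_{k-1}$ with $t'=(1-2^{-k})t_*$ and $t''=(1-2^{-k-1})t_*$. This gives $\xi_k$ and $q_k,p_k\ge k$, with $|\xi_k-\xi_{k-1}|_k\le\delta_k$.

The error $\cE(q_k,p_k,\infty,\infty)$ is a continuous function of the terminal value in $L^2$. So we can choose $\delta_{k+1}\le\delta_k/2$ such that this error is at least $\eta^2/8$ for every terminal value within $L^2$-distance $2\delta_{k+1}$ of $\xi_k$. Since $\sum_{k\ge1}\delta_k\le\delta_0/2$, we always have $\|\xi_k-\xi_*\|\le\delta_0$, and the construction continues.

The sequence $(\xi_k)$ converges in every norm $|\cdot|_m$. Its limit $\xi$ does not depend on $\sN$ and has the stated smoothness. It satisfies $\cE(q_k,p_k,\infty,\infty)\ge\eta^2/8$ for all $k$. Finally, $V(\xi)<\infty$ because $\xi\in L^4$. Lemma \ref{lem:variance} and Proposition \ref{prop:onestep}, used with $\mathsf P=\Pi$ and then with $\mathsf P=\cC_p$, show that $\lim_N\lim_M\cE(q,p,N,M)=\cE(q,p,\infty,\infty)$.
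\end{proof}

\subsection{Error of the restarted scheme}\label{sec:restart}

\begin{proof}[Proof of Theorem \ref{thm:restart}]
Let $\ell=T/J\le1$ and $\sigma=L\sqrt\ell\le1/12$. Put
\[
\epsilon=\max_{j<J}\|F_{T_j}-\Pi F_{T_j}\|+\frac A{\sqrt R},\qquad e_j^k=\|\check G_j^k-F_{T_j}\|,\qquad u_j^k=\big\|\ind_{[T_j,T_{j+1}[}(\check\theta^k-\theta)\big\|_\HH .
\]

\emph{Step 1: the quadrature.} Given $X$, the variables $\delta g_{\tau_r}-\int_{(r-1)\delta}^{r\delta}g$ are independent and centered. Their variances are at most $\delta\int_{(r-1)\delta}^{r\delta}g^2$. Doob's inequality, and the Cauchy--Schwarz inequality on the last incomplete cell, give
\begin{equation}\label{eq:quad1}
\Big\|\sup_{t\ge T_j}\Big|\cI_{T_j,t}(g)-\int_{T_j}^tg_s\,ds\Big|\,\Big\|\le3\sqrt\delta\,\|g\|_\HH\le C\epsilon .
\end{equation}
By induction on $k$, the value $\check\theta_t^k$ for $t<r\delta$ does not involve $\tau_r,\tau_{r+1},\dots$ Hence
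\[
\delta\,\|\check g^k_{\tau_r}-g_{\tau_r}\|^2=\int_{(r-1)\delta}^{r\delta}\|\check g_t^k-g_t\|^2dt,
\]
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:quad2}
\Big\|\sup_{T_j\le t\le T_{j+1}}|\cI_{T_j,t}(\check g^k-g)|\,\Big\|\le\sigma u_j^k .
\end{equation}
Consequently
\[
b_j^k:=\|\check F_j^k-F_{T_j}\|\le\sigma\sum_{l\ge j}u_l^k+C\epsilon .
\]

\emph{Step 2: the coefficients.} Since $\Pi\check G_j^k=\check G_j^k$,
\[
\check G_j^{k+1}-F_{T_j}=(\Pi-I)F_{T_j}+\Pi(\check F_j^k-F_{T_j})+(\check\Pi-\Pi)(\check F_j^k-\check G_j^k).
\]
We apply \eqref{eq:weighted} conditionally on the earlier samples. As $M\ge16\nu$,
\begin{equation}\label{eq:e}
e_j^{k+1}\le\epsilon+b_j^k+\tfrac14(b_j^k+e_j^k).
\end{equation}

\emph{Step 3: the processes.} For $t\ge T_j$ we have $\theta_t=(\E_tF_{T_j}-\int_{T_j}^tg,\ \cW_t(F_{T_j}))$. So on the $j$-th window
\begin{equation}\label{eq:window}
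\check\theta_t^{k+1}-\theta_t=\Phi_t(\check G_j^{k+1}-F_{T_j},0)-\Big(\cI_{T_j,t}(\check g^k)-\int_{T_j}^tg_s\,ds,\ 0\Big).
\end{equation}
The first term has $\HH$-norm at most $\sqrt{1+\ell}\,e_j^{k+1}$ on this window. By \eqref{eq:quad1} and \eqref{eq:quad2},
\[
u_j^{k+1}\le2e_j^{k+1}+\sigma u_j^k+C\epsilon .
\]

\emph{Step 4: contraction.} Let $x_j^k=u_j^k+2e_j^k$. The last inequality, \eqref{eq:e} and the bound on $b^k_j$ give
\[
x_j^{k+1}\le e_j^k+6\sigma\sum_{l\ge j}u_l^k+C\epsilon\le\frac12x_j^k+\frac12\sum_{l>j}x_l^k+C\epsilon .
\]
Since $\sum_{j<l}4^j\le4^l/3$, it follows that
\[
\sum_j4^jx_j^{k+1}\le\frac23\sum_j4^jx_j^k+C4^J\epsilon .
\]
Also $x_j^0\le CA$. Hence $x_j^k\le C_J((2/3)^kA+\epsilon)$ for all $j$ and $k$. Using \eqref{eq:window} once more, with \eqref{eq:Phi}, \eqref{eq:quad1} and \eqref{eq:quad2}, we obtain
\[
\|\theta-\check\theta^q\|_\Sn\le C\sum_j(e_j^q+u_j^{q-1}+\epsilon).
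\]
This proves the upper bound, because $(2/3)^2<1/2$.

\emph{Step 5: the lower bound.} If $J$ divides $N$, each $\E_{T_l}$ maps $\phi_\bn$ to itself or to $0$. Hence
\[
\check Y_{T_j}^q+\int_{T_j}^T\check W^q\cdot dX=\E_{T_j}\check G_j^q+\sum_{l\ge j}(\E_{T_{l+1}}-\E_{T_l})\check G_l^q
\]
lies in the range of $\Pi$. By the It\^o isometry, its distance to $F_{T_j}=Y_{T_j}+\int_{T_j}^TW\cdot dX$ is at most $\|\theta-\check\theta^q\|_\Sn$.
\end{proof}

\section{Implementation}\label{sec:impl}

The restarted scheme is fully discrete, provided that $\xi$ can be simulated jointly with the path. If only an approximation $\xi'$ is available, Lemma \ref{lem:apriori} shows that the bound of Theorem \ref{thm:restart} increases by at most $C_J\|\xi-\xi'\|^2$, after a change of the constant. No regularity of $f$ in time is needed. Iteration $k+1$ runs as follows.
\begin{enumerate}
\item For each $m\le M$, choose $\bn$ uniformly among the $\nu$ multi-indices and draw the grid increments under $\phi_\bn^2\,\PP$. They are independent, and at most $p$ of them have a modified law.
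\item Draw $\tau^m$. Complete the path at these times, and wherever $\xi$ requires it, with the usual Brownian and Poisson bridges. Since $\QQ=\nu^{-1}\sum_\bn\phi_\bn^2\,\PP$, the result has law $\QQ$.
\item Along this path, compute $\check\theta^1,\dots,\check\theta^k$ at the times $\tau_r^m$ from the stored coefficients, using the formulas of \cite[Section 2.3]{GL}. Deduce the $\check F_j^k$.
\item Update the $J\nu$ coefficients by \eqref{eq:restart}.
\end{enumerate}
A run of $q$ iterations uses $qM$ paths and $O(q^2MR\nu)$ evaluations of $\Phi_t(\phi_\bn,0)$. The choice $M=16\nu$ suffices, whereas the Monte Carlo term in \eqref{eq:GL} is small only when $M$ is much larger than $\nu$.

Our results are theoretical, and we have not optimized the constants $16$ and $144$. The dimension $\nu$ still grows quickly with $p$ and $N$. For the original scheme, we leave open the borderline case $LT=\pi/2$ and the exact threshold for drivers that also depend on $(z,u)$.

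\appendix
\section{Technical results}

\subsection{Proof of Lemma \ref{lem:var}}\label{app:var}

It suffices to treat $1\le k<\infty$. Mollifying $f$ in $\theta$ keeps the constant $L$ and changes $f$ by a uniformly small amount. So we may also assume that $f(t,\cdot)$ is $C^1$.

If $(y,w)$ solves $dy=-g\,dt+w\cdot dX$, then for $s\in[t_{i-1},t_i]$
\begin{equation}\label{eq:incr}
\|y_s-\E_{t_{i-1}}y_s\|^2\le\|y_s-y_{t_{i-1}}\|^2\le2\int_{t_{i-1}}^{t_i}\big(\|w_r\|^2+h\|g_r\|^2\big)dr .
\end{equation}
This gives $\var_N(Y^k)\le CA^2h$. It remains to treat the component $W^{k,\iota}$, for a fixed $\iota\in\{0,1\}$.

For $x\in\R^3$ put
\[
f^k(s,x)=\begin{cases}\partial_\theta f(s,\theta_s^k)\cdot x&\text{if }\iota=0,\\ \sqrt\kappa\,\big(f(s,\theta_s^k+x/\sqrt\kappa)-f(s,\theta_s^k)\big)&\text{if }\iota=1.\end{cases}
\]
This function is $L$-Lipschitz in $x$ and vanishes at $x=0$. For every $r\in[0,T]$ define $\vartheta^{k,r}=(y^{k,r},w^{k,r})$ on the whole of $[0,T]$ by $\vartheta^{0,r}=0$ and
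\[
y_t^{k+1,r}=\nabla_r^\iota\xi+\int_t^Tf^k(s,\vartheta_s^{k,r})\,ds-\int_t^Tw_s^{k+1,r}\cdot dX_s .
\]
The sequences $(\vartheta^{k,r})_k$ and $(\vartheta^{k,r}-\vartheta^{k,r'})_k$ are dominated. Hence
\begin{equation}\label{eq:holder}
\|\vartheta^{k,r}\|_\Sn\le CK,\qquad\|\vartheta^{k,r}-\vartheta^{k,r'}\|_\Sn\le CK|r-r'|^\beta .
\end{equation}

We claim that, almost everywhere,
\[
\nabla_r^\iota\theta_s^k=\ind_{r<s}\,\vartheta_s^{k,r},\qquad W_r^{k,\iota}=y_r^{k,r}.
\]
This is trivial for $k=0$. If it holds for $k$ and both values of $\iota$, then \eqref{eq:chain} shows that $F^k_t\in\DD^{1,2}$, with
\[
\nabla_r^\iota F_t^k=\nabla_r^\iota\xi+\int_{t\vee r}^Tf^k(s,\vartheta_s^{k,r})\,ds .
\]
Since $Y_t^{k+1}=\E_tF_t^k$ and $W^{k+1}=\cW(F^k)$, the rules \eqref{eq:rules} give the claim for $k+1$.

For $s$ in the $i$-th cell, \eqref{eq:holder} now yields $\|W_s^{k,\iota}-y_s^{k,t_{i-1}}\|\le CKh^\beta$. Applying \eqref{eq:incr} to $y^{k,t_{i-1}}$, we obtain
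\begin{equation}\label{eq:Sigma}
\var_N(W^{k,\iota})\le CK^2h^{2\beta}+Ch\,(\Sigma_k^2+\Sigma_{k-1}^2),\qquad\Sigma_k:=\Big\|\sum_{i=1}^N\ind_{]t_{i-1},t_i]}\,\vartheta^{k,t_{i-1}}\Big\|_\HH .
\end{equation}
We bound $\Sigma_k$ by chaining. Let $\pi_m(r)=2^{-m}T\lfloor2^mr/T\rfloor$. For $r<T$,
\[
\vartheta^{k,r}=\vartheta^{k,0}+\sum_{m\ge1}\big(\vartheta^{k,\pi_m(r)}-\vartheta^{k,\pi_{m-1}(r)}\big).
\]
As $r$ varies, the $m$-th difference runs through at most $2^m$ distinct processes. By \eqref{eq:holder}, each has $\HH$-norm at most $CK2^{-m\beta}$. The cells are disjoint, so
\[
\Big\|\sum_i\ind_{]t_{i-1},t_i]}\big(\vartheta^{k,\pi_m(t_{i-1})}-\vartheta^{k,\pi_{m-1}(t_{i-1})}\big)\Big\|_\HH^2\le CK^2\,2^m\,2^{-2m\beta}.
\]
Since $\beta>1/2$, the square roots are summable in $m$, and $\Sigma_k\le C_\beta K$. Together with \eqref{eq:Sigma}, this proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem:growth}}\label{app:growth}

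Unrolling \eqref{eq:alpha} gives, for $j\ge1$,
\[
\alpha_j(u)=\sum_{l=0}^{j-1}(-1)^ls_{j-l}\int_{u>u_1>\dots>u_l>0}c_{j-1}(u_1)\cdots c_{j-l}(u_l)\,du_1\cdots du_l .
\]
The bound on $|\alpha_j|$ follows. By \eqref{eq:alpha} we also have $\E\alpha_j(\Lambda)=1$, that is,
\[
\sum_{l=0}^{j-1}b_{j,l}\,s_{j-l}=1,\qquad b_{j,l}=(-1)^l\,\E\int_{\Lambda>u_1>\dots>u_l>0}c_{j-1}(u_1)\cdots c_{j-l}(u_l)\,du_1\cdots du_l .
\]
For $x\in\{0,\pi\}$ and $i\ge1$ we have $y^i(u,x)=x$. So \eqref{eq:ode} gives $|c_i-\cos\xi_*|\le e^\Lambda|\xi_0-\xi_*|$ for $i\ge1$. The variable $\cos\xi_*$ is a symmetric random sign. Therefore, if $\cosh(\Lambda z)=\sum_lb_lz^l$,
\[
|b_{j,l}-b_l|\le\delta_0\,e^\Lambda\,l\,\Lambda^l/l!\,.
\]

Choose $r\in\,]\lambda^{-1},\lambda^{-1/2}[$ such that $\cosh(\Lambda z)$ has no zero on the circle $|z|=r$. Then choose $\mu\in\,]\sqrt\lambda,1/r[$. For a sequence $x=(x_j)_{j\ge1}$, write $x(z)=\sum_jx_jz^j$ and $\|x\|_{(r)}^2=\sum_j|x_j|^2r^{2j}$. Below, $C_1,\dots,C_4$ depend only on $\Lambda$ and $r$.

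Suppose that $\mu^{-j}|s_j|$ is bounded. Then $s(z)$ converges on a disc of radius larger than $r$, and $\|s\|_{(r)}<\infty$. With $e_j=\sum_{l<j}(b_l-b_{j,l})s_{j-l}$ we have
\begin{equation}\label{eq:gen}
\cosh(\Lambda z)\,s(z)=\frac z{1-z}+e(z),\qquad|z|\le r .
\end{equation}
Young's inequality for convolutions gives $\|e\|_{(r)}\le C_1\delta_0\|s\|_{(r)}$. Parseval's identity on the circle $|z|=r$ gives $\|s\|_{(r)}\le C_2(1+\|e\|_{(r)})$. If $C_1C_2\delta_0\le1/2$, we conclude that $\|e\|_{(r)}\le C_3\delta_0$.

The point $z_0=\mathrm i/\lambda$ has $|z_0|<r$ and $\cosh(\Lambda z_0)=\cos(\pi/2)=0$. By \eqref{eq:gen} and the Cauchy--Schwarz inequality,
\[
(1+\lambda^2)^{-1/2}=\Big|\frac{z_0}{1-z_0}\Big|=|e(z_0)|\le C_4\delta_0 .
\]
This is impossible if $\delta_0$ is small enough in terms of $\Lambda$.\qed

\subsection{Proof of Lemma \ref{lem:v}}\label{app:v}

Let $n=p^2$ and split $I$ into $n$ equal intervals. On each of them take a tent function $w_i$ of $L^2$ norm one. Its supremum and its Lipschitz constant are at most $C_In^{3/2}$. The variables $\zeta_i=\int w_i\,dB$ are independent standard Gaussians. For signs $\sigma_S\in\{-1,1\}$ put
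\[
v=\binom np^{-1/2}\sum_{S\subset\{1,\dots,n\},\ |S|=p}\sigma_S\prod_{i\in S}\zeta_i .
\]
Then $v$ belongs to the $p$-th chaos and $\|v\|=1$.

We choose the signs independently and uniformly at random. Let $\partial v$ be a partial derivative of $v$ in the $\zeta_i$, of order $0\le l\le p$. Derivatives of higher order vanish. Let $\mathrm e_m$ be the $m$-th elementary symmetric polynomial. Given $\zeta$, the variable $\partial v$ is a Rademacher sum with variance at most
\[
\binom np^{-1}\mathrm e_{p-l}(\zeta_1^2,\dots,\zeta_n^2)\le\Big(\frac1n\sum_i\zeta_i^2\Big)^{p-l}.
\]
Here we used Maclaurin's inequality and $\binom n{p-l}\le\binom np$. For $m\le pk$,
\[
\E\Big(\frac1n\sum_i\zeta_i^2\Big)^m=\prod_{i=0}^{m-1}\Big(1+\frac{2i}n\Big)\le e^{m^2/n}\le e^{k^2}.
\]
By Khintchine's inequality, the mean of $\E|\partial v|^{2k}$ over the signs is at most $C_k$, and the mean of $\E v^4$ is at most $3e^4$.

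There are at most $(k+1)n^k$ derivatives of order at most $k$. By Markov's inequality, some choice of signs gives both $\E v^4\le9e^4<5^4$ and $\sum_\partial\|\partial v\|_{L^{2k}}\le C_kn^k$, where the sum runs over these derivatives. Finally,
\[
\nabla^0_{r_1}\cdots\nabla^0_{r_l}v=\sum_{i_1,\dots,i_l}\partial_{i_1}\cdots\partial_{i_l}v\;w_{i_1}(r_1)\cdots w_{i_l}(r_l).
\]
Hence $|v|_k\le C_{k,I}\,n^kn^{3k/2}=C_{k,I}\,p^{5k}$.\qed

\end{document}
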